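\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Var{\mathrm{Var}}
\def\tr{\mathrm{tr}}
\def\htheta{\hat{\theta}}
\def\hs{\hat{s}}
\def\hk{\hat{k}}
\def\tk{\tilde{k}}
\def\Risk{\mathrm{Risk}}
\def\Err{\mathrm{Err}}
\def\hErr{\widehat{\mathrm{Err}}}
\def\ExOpt{\mathrm{ExOpt}}
\def\edf{\mathrm{edf}}

\title{Sharp Bounds on Excess Optimism:\\ How Large Can the Bias of Minimized SURE Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When an estimator is tuned by minimizing Stein's unbiased risk estimator (SURE), the minimum value is a biased estimate of prediction error. \citet{TR} call this bias the excess optimism. They showed that for nested subset regression with no signal, it amounts to fewer than 10 degrees of freedom. We find the worst case for an arbitrary signal, up to an additive constant: if the oracle risk is at most $r\sigma^2$, the largest possible excess degrees of freedom is $4\sqrt{r/(3\pi)}+O(1)$, whatever the number of models. With no signal, we show that the best constant in place of 10 is an explicit series, equal to about 1.625. The main tool is an exact identity that trades the minimizer of SURE for a randomized near-minimizer. We also find the worst case, up to a factor $1+o(1)$, for arbitrary collections of subsets and for ordered linear smoothers. Finally, we address the conjecture that excess optimism is always nonnegative. It holds for commuting smoothers, and so for ridge regression, but it is false in general.
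\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}
Y=\theta_0+\sigma Z, \quad \text{where } Z\sim N(0,I),
\end{equation}
with $\theta_0\in\R^n$ unknown and $\sigma>0$ known, and that we must choose among linear estimators $\htheta_s(Y)=H_sY$, $s\in S$. Write $\Risk(\htheta)=\E\|\htheta(Y)-\theta_0\|_2^2$ for the risk of an estimator, and $\Err(\htheta)=\Risk(\htheta)+n\sigma^2$ for its prediction error. For each fixed $s$, the SURE criterion \citep{Mallows,Stein}
\begin{equation}
\hErr_s(Y)=\|Y-H_sY\|_2^2+2\sigma^2\tr(H_s)
\end{equation}
has mean $\Err(\htheta_s)$. Let $\hs=\hs(Y)$ minimize this criterion, and let $s_0$ minimize the risk. We assume that $\{H_s:s\in S\}$ is compact, and that ties are broken in any measurable way. Our bounds are stated in terms of the scaled oracle risk
\begin{equation}
R=\Risk(\htheta_{s_0})/\sigma^2.
\end{equation}
Throughout, $C$ is a universal constant whose value may change from line to line, and the constants in $O(\cdot)$ are also universal. In all derivations we rescale so that $\sigma=1$.

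\subsection{Excess optimism}

\citet{TR} define the {\it excess optimism} and the {\it excess degrees of freedom} of the SURE-tuned estimator by
\[
\ExOpt(\htheta_{\hs})=\Err(\htheta_{\hs})-\E[\hErr_{\hs}(Y)]=2\sigma^2\,\edf(\htheta_{\hs}).
\]
Expanding the squares gives
\begin{equation}
\label{eq:edf}
\edf(\htheta_{\hs})=\E\big[Z^TH_{\hs}Y/\sigma-\tr(H_{\hs})\big].
\end{equation}
This quantity also controls the cost of tuning. The mean of a minimum is at most the minimum of the means, so that (their Theorem 1)
\begin{equation}
\label{eq:oracle}
\Risk(\htheta_{\hs})\le\Risk(\htheta_{s_0})+2\sigma^2\,\edf(\htheta_{\hs}).
\end{equation}

\subsection{What happens when there is a signal?}

In subset regression, $H_s=P_s$ is the projection onto a subset $s$ of the columns of a predictor matrix, and SURE is Mallows' $C_p$. For nested subsets and $\theta_0=0$, Theorem 6 of \citet{TR} states that $\edf(\htheta_{\hs})<10$. For general $\theta_0$, it gives a bound in terms of Gaussian surface areas, from which the authors obtain the explicit bound $\sqrt{2p}\,p(p+1)$ for $p$ predictors. They leave open the problem of a sharp bound in this case. They also ask for a bound for ridge regression, and conjecture that excess optimism is never negative. We take up these three questions.

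\subsection{Summary of contributions}

\begin{itemize}
\item In Section \ref{sec:identity}, we derive a one-parameter family of exact formulas for excess degrees of freedom in nested subset regression (Theorem \ref{thm:identity}).

\item In Section \ref{sec:nested}, we prove our main result, Theorem \ref{thm:main}: for every nested collection and every $\theta_0$,
\[
\edf(\htheta_{\hs})\le\frac{4}{\sqrt{3\pi}}\sqrt{R}+C,
\]
and this is attained up to the value of $C$. Theorem \ref{thm:null} gives the exact supremum when $\theta_0=0$.

\item In Section \ref{sec:general}, we drop nestedness. Theorem \ref{thm:general} gives a bound that is asymptotically attained as $|S|\to\infty$, however $R$ scales with $|S|$. It implies $\edf(\htheta_{\hs})\le2\sqrt{R\log|S|}+6.52\log|S|$.

\item In Section \ref{sec:ordered}, we study ordered linear smoothers, such as ridge regression. Theorem \ref{thm:ordered} shows that the optimal coefficient of $\sqrt R$ for this class is $\sqrt{6/\pi}$. Theorem \ref{thm:sign} proves nonnegativity for commuting smoothers, and gives two noncommuting smoothers whose excess optimism is unbounded below.
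\end{itemize}

\subsection{Related work}

The closest work is that of \citet{CAD}. They corrected an error in Section 4 of \citet{TR}, and proved for any finite family with $\|H_s\|_{\mathrm{op}}\le1$ that
\begin{equation}
\label{eq:cad}
\edf(\htheta_{\hs})\le C\sqrt{R\log|S|}+C\log|S|\,\Big(1+\log_+\frac{\log|S|}{R}\Big).
\end{equation}
For projections, we remove the last logarithmic factor and find the optimal constants. For nested or ordered families, we remove the dependence on $|S|$.

For ordered linear smoothers, \citet{Kneip} bounded the excess risk by $C\sigma^2\sqrt{1+R}$ with an unspecified constant; see Theorem 1.1 of \citet{CGK} for this form of the result. The order $\sqrt R$ in our bounds is therefore to be expected, and what is new is the sharp constants and the size of the remainders. Smaller excess risk can be achieved by aggregating the smoothers instead of selecting one \citep{CGK,BY}, but those results concern different estimators.

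With no signal, and models that grow one variable at a time, $C_p$ selection is the maximization of a random walk with i.i.d.\ steps. \citet{Shibata} and \citet{Woodroofe} analyzed it using the identities of \citet{Spitzer}. Our Lemma \ref{lem:iid} is a calculation in that tradition. The new part of Theorem \ref{thm:null} is that no other nested collection does worse. Nonnegativity of excess degrees of freedom in subset regression is known \citep{MH,TR}. The exponential moment argument in Section \ref{sec:general} refines Lemma 2 of \citet{TR}. Peeling over levels of the risk, which we use twice, is a standard device that also appears in \citet{CAD}.

\section{An identity for nested models}
\label{sec:identity}

\subsection{Reduction to a random walk}

Let $S$ be nested, and let $p$ be the difference in dimension between its largest and smallest models. Choose orthonormal vectors $v_1,\ldots,v_p$, orthogonal to the smallest model, so that each model is spanned by the smallest one together with $v_1,\ldots,v_k$, for some $k$. These values of $k$ form a set $K\subseteq\{0,\ldots,p\}$ that contains $0$ and $p$.

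For nested models, we write $Y_i=\mu_i+Z_i$ for the coordinate of $Y$ along $v_i$, and define
\[
Q_k=\sum_{i\le k}(Z_i^2-1),\qquad L_k=\sum_{i\le k}\mu_iZ_i,\qquad W_k=\sum_{i\le k}(Y_i^2-2),\qquad R_k=k+\sum_{k<i\le p}\mu_i^2.
\]
Up to a term that does not depend on $k$, SURE for model $k$ is $-W_k$. It thus selects the almost surely unique maximizer $\hk$ of $W_k$ over $K$. By \eqref{eq:edf},
\begin{equation}
\label{eq:V}
\edf(\htheta_{\hs})=\E V_{\hk},\quad\text{where } V_k=Q_k+L_k=\sum_{i\le k}(Y_iZ_i-1).
\end{equation}
The risk of model $k$ is $R_k$ plus a nonnegative constant. So the oracle index $k_0$ minimizes $R_k$ over $K$, and $R_{k_0}\le\min\{R,p\}$.

\subsection{Randomized near-minimizers of SURE}

We first work with one coordinate. Let $F$ be bounded and Lipschitz. Stein's formula, applied to $(Z_i-\mu_i)F(Y_i^2)$, gives
\[
\E[(Z_i^2-1-\mu_iZ_i)F(Y_i^2)]=2\E[(Z_i-\mu_i)Y_iF'(Y_i^2)].
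\]
Since $(Z_i-\mu_i)Y_i=2(Y_iZ_i-1)-(Y_i^2-2)$, this reads
\begin{equation}
\label{eq:stein}
4\E[(Y_iZ_i-1)F']=\E[(Z_i^2-1-\mu_iZ_i)F]+2\E[(Y_i^2-2)F'],
\end{equation}
where $F$ and $F'$ are evaluated at $Y_i^2$.

To choose $F$, define
\[
D_i=\max_{k\in K,\,k\ge i}W_k-\max_{k\in K,\,k<i}W_k,\quad i=1,\ldots,p.
\]
Then $D_i$ is $Y_i^2$ plus a function of the other coordinates, and $\{\hk\ge i\}=\{D_i>0\}$ almost surely. Let $U$ be a standard exponential variable, independent of $Y$, and fix $\rho\ne0$. Among the indices $k\in K$ with
\[
W_k\ge W_{\hk}-4|\rho|U,
\]
let $k_\rho$ be the largest if $\rho>0$, and the smallest if $\rho<0$. In both cases $\{k_\rho\ge i\}=\{D_i+4\rho U>0\}$ almost surely.

Now condition on the other coordinates, and take $F=\P(k_\rho\ge i\,|\,Y)$. This is $\min\{1,e^{D_i/(4\rho)}\}$ if $\rho>0$, and $(1-e^{D_i/(4\rho)})_+$ if $\rho<0$. In both cases $4\rho F'=F-1\{D_i>0\}$. Multiplying \eqref{eq:stein} by $\rho$ and rearranging, we get
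\begin{multline*}
\E[Y_iZ_i-1\,;\,\hk\ge i]=\E\big[(1-\rho)(Z_i^2-1)+(1+\rho)\mu_iZ_i\,;\,k_\rho\ge i\big]\\
+\frac12\E\big[(Y_i^2-2)(1\{\hk\ge i\}-1\{k_\rho\ge i\})\big].
\end{multline*}
Summing over $a<i\le b$, and using $\E Q_a=\E L_a=0$, proves the following.

\begin{theorem}
\label{thm:identity}
Let $S$ be nested, $\rho\ne0$, and $a\le b$ in $K$. Write $[k]=\min\{\max\{k,a\},b\}$. Then
\begin{equation}
\label{eq:clipped}
\E V_{[\hk]}=\E\big[(1-\rho)Q_{[k_\rho]}+(1+\rho)L_{[k_\rho]}\big]+\frac12\E\big[W_{[\hk]}-W_{[k_\rho]}\big].
\end{equation}
In particular,
\begin{equation}
\label{eq:identity}
\edf(\htheta_{\hs})=\E\big[(1-\rho)Q_{k_\rho}+(1+\rho)L_{k_\rho}\big]+\frac12\E\big[W_{\hk}-W_{k_\rho}\big],
\end{equation}
and the last term in \eqref{eq:identity} lies in $[0,2|\rho|]$.
\end{theorem}

\begin{remark}[\textbf{From 10 to 2}]
If $\theta_0=0$, then $L_k=0$ for all $k$. Taking $\rho=1$ in \eqref{eq:identity} gives $\edf(\htheta_{\hs})\le2$ for every nested collection.
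\end{remark}

\subsection{A maximal inequality}

If the steps of a centered random walk are Gaussian, with total variance $v$, then its expected maximum is at most $\sqrt{2v/\pi}$, by embedding it in a Brownian motion. The same bound holds, with no error term, for the skewed steps that we need. This and all later proofs are in the appendix.

\begin{lemma}
\label{lem:max}
Let $\xi_1,\ldots,\xi_m$ be independent, each being a nonnegative infinitely divisible random variable minus its mean. If $v=\sum_i\Var(\xi_i)<\infty$, then
\[
\E\max_{0\le k\le m}\sum_{i\le k}\xi_i\le\sqrt{2v/\pi}.
\]
\end{lemma}

The lemma covers nonnegative multiples of centered, noncentral chi-squared variables.

\section{Nested subset regression estimators}
\label{sec:nested}

\subsection{Arbitrary signal}

We now state the main result.

\begin{theorem}
\label{thm:main}
For every nested collection $S$ and every $\theta_0$,
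\begin{equation}
\label{eq:main}
\edf(\htheta_{\hs})\le\frac{4}{\sqrt{3\pi}}\sqrt{\min\{R,p\}}+C.
\end{equation}
If $K=\{0,\ldots,p\}$ and $\mu_1=\cdots=\mu_p=1$, then
\begin{equation}
\label{eq:main_lower}
\edf(\htheta_{\hs})=\frac{4}{\sqrt{3\pi}}\sqrt p+O(1).
\end{equation}
Consequently, the supremum of $\edf(\htheta_{\hs})$ over all nested problems with $R\le r$ is $4\sqrt{r/(3\pi)}+O(1)$. Moreover, every nested problem satisfies the explicit bound
\begin{equation}
\label{eq:explicit}
\edf(\htheta_{\hs})\le4+\sqrt{24R/\pi}.
\end{equation}
\end{theorem}

The constant $4/\sqrt{3\pi}\approx1.303$ arises as follows. Only models with nearly the oracle risk compete, and between two such models $\mu_i^2$ averages about 1. The walk $(1-\rho)Q_k+(1+\rho)L_k$ in \eqref{eq:identity} then has variance about $2(1-\rho)^2+(1+\rho)^2$ per step, over at most about $R$ steps. The best choice is $\rho=1/3$, which gives variance $8/3$, and Lemma \ref{lem:max} turns this into $4\sqrt{R/(3\pi)}$. Most of the proof goes into showing that the other models add only a constant.

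The lower bound comes from an exact formula. Let $f_{d,\lambda}$ be the chi-squared density with $d$ degrees of freedom and noncentrality $\lambda$, and let $f_d=f_{d,0}$.

\begin{lemma}
\label{lem:iid}
If $K=\{0,\ldots,p\}$ and $\mu_1=\cdots=\mu_p=\mu$, then $\edf(\htheta_{\hs})=4\sum_{d=1}^pf_{d,d\mu^2}(2d)$.
\end{lemma}

\begin{remark}[\textbf{Oracle inequality for $C_p$}]
By \eqref{eq:oracle} and \eqref{eq:main}, $C_p$ selection among nested models satisfies
\[
\Risk(\htheta_{\hs})\le\Risk(\htheta_{s_0})+\frac{8\sigma}{\sqrt{3\pi}}\sqrt{\Risk(\htheta_{s_0})}+C\sigma^2.
\]
The coefficient is within a factor of 4 of the best possible. Indeed, in the example \eqref{eq:main_lower} all models have equal risk, so the excess risk is $2\,\edf(\htheta_{\hs})-\E W_{\hk}$. Also $W_k=Q_k+2L_k$ there, so \eqref{eq:identity} with $\rho=1/3$ gives $\edf(\htheta_{\hs})=\frac23\E W_{\hk}+O(1)$. The excess risk is therefore $2\sqrt{p/(3\pi)}+O(1)$.
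\end{remark}

\subsection{No signal}

In the null case we can find the worst case exactly.

\begin{theorem}
\label{thm:null}
When $\theta_0=0$, the supremum of $\edf(\htheta_{\hs})$ over all nested collections, in all dimensions, is
\begin{equation}
\label{eq:kappa}
\kappa=4\sum_{d=1}^\infty f_d(2d)=\sum_{d=1}^\infty\frac{d^{d/2}e^{-d}}{\Gamma(d/2+1)}\approx1.625.
\end{equation}
\end{theorem}

Lemma \ref{lem:iid} shows that $\kappa$ is approached by $K=\{0,\ldots,p\}$ as $p\to\infty$. For the upper bound, we show that filling the gaps in $K$, from right to left, can only increase the excess degrees of freedom.

\section{General subset regression estimators}
\label{sec:general}

Now let $S$ be any finite collection of subsets, or indeed of orthogonal projections. Define
\[
g(u)=u-\log(1+u),\qquad \Phi_R(x)=(R+x)\,g\Big(\frac{x}{R+x}\Big)\quad\text{for } x>0.
\]
As $g(u)/u$ is increasing, $\Phi_R(x)/x$ is nondecreasing, and $\Phi_R$ increases continuously from $0$ to $\infty$. For $m\ge2$, let $\Psi(R,m)$ be the solution $x$ of $\Phi_R(x)=2\log m$.

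\begin{theorem}
\label{thm:general}
For every collection of $m\ge2$ subsets and every $\theta_0$,
\begin{equation}
\label{eq:general}
\edf(\htheta_{\hs})\le\Psi(R,m)\le2\sqrt{R\log m}+\frac{2\log m}{1-\log2}.
\end{equation}
Conversely, for any sequence of integers $r_m\ge0$, there are problems with $m$ subsets and $R=r_m$ such that $\edf(\htheta_{\hs})/\Psi(r_m,m)\to1$ as $m\to\infty$.
\end{theorem}

\begin{remark}[\textbf{Both constants are optimal}]
We have $\Psi(0,m)=2\log m/(1-\log2)$, and $\Psi(R,m)\sim2\sqrt{R\log m}$ when $R/\log m\to\infty$. So neither constant on the right of \eqref{eq:general} can be reduced.
\end{remark}

\section{Ordered linear smoothers and ridge regression}
\label{sec:ordered}

Call the family $\{H_s\}$ {\it commuting} if its members are symmetric, commute, and have eigenvalues in $[0,1]$. Following \citet{Kneip}, call it {\it ordered} if, in addition, any two members are comparable in the semidefinite order. Examples are nested projections, smoothing splines, and ridge regression, where $H_s=X(X^TX+sI)^{-1}X^T$ for $s\in[0,\infty]$, with the endpoints defined as limits.

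\subsection{Upper and lower bounds}

SURE-tuned ridge regression need not be continuous in $Y$, which \citet{TR} identify as the main obstacle to its analysis. We avoid this issue by writing an ordered family as an average of nested ones, and applying Lemma \ref{lem:max} to each.

\begin{theorem}
\label{thm:ordered}
For every ordered family and every $\theta_0$,
\begin{equation}
\label{eq:ordered}
\edf(\htheta_{\hs})\le\sqrt{6R/\pi}+C\sqrt{\log(2+R)}.
\end{equation}
There are problems with ordered families and $R\to\infty$ for which $\edf(\htheta_{\hs})/\sqrt R\to\sqrt{6/\pi}$. There are ridge regression problems with $R\to\infty$ for which $\liminf\edf(\htheta_{\hs})/\sqrt R\ge4/\sqrt{3\pi}$.
\end{theorem}

As $\sqrt{6/\pi}\approx1.382$, nested projections are not the worst case among ordered smoothers.

\subsection{The sign of excess optimism}

\begin{theorem}
\label{thm:sign}
For every commuting family and every $\theta_0$, we have $\edf(\htheta_{\hs})\ge0$. On the other hand, let $\sigma=1$, $S=\{1,2\}$, and
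\[
H_1=\begin{pmatrix}0.71&0.25\\0.25&0.59\end{pmatrix},\qquad
H_2=\begin{pmatrix}0.75&0.25\\0.25&0.75\end{pmatrix},\qquad
\theta_0=t\begin{pmatrix}3\\1\end{pmatrix}.
\]
Then $0\preceq H_1\preceq H_2\preceq I$, but $\edf(\htheta_{\hs})/t\to-0.36/\sqrt{20\pi}$ as $t\to\infty$.
\end{theorem}

\begin{remark}[\textbf{Tuning can beat the oracle}]
By \eqref{eq:oracle}, the SURE-tuned estimator in this example has smaller risk than both fixed smoothers when $t$ is large, by a margin that tends to infinity.
\end{remark}

\section{Discussion}

We have found the worst-case excess degrees of freedom up to an additive constant for nested subset regression, and exactly when there is no signal. For general subset regression and for ordered smoothers, we have found it up to a factor $1+o(1)$.

Some finer questions remain. We have not computed the constant $C$ in \eqref{eq:main}. It must be at least $\kappa$, and we do not know whether $C=\kappa$ works. We do not know whether the remainder in \eqref{eq:ordered} can be made constant. For ridge regression alone, we have only placed the optimal coefficient of $\sqrt R$ between $4/\sqrt{3\pi}$ and $\sqrt{6/\pi}$. Lastly, our constants are sharp for excess optimism, and we do not claim that they are sharp for excess risk.

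\appendix
\section{Proofs}

We will use Kac's formula \citep{Kac,Spitzer}: if $T_k$ is a random walk with i.i.d.\ integrable steps and $T_0=0$, then
\begin{equation}
\label{eq:kac}
\E\max_{0\le k\le p}T_k=\sum_{d=1}^p\frac{\E(T_d)_+}{d}.
\end{equation}

\subsection{Proof of Lemma \ref{lem:max}}

Let $u(x,t)=\E|x+\sqrt t\,\zeta|$, with $\zeta\sim N(0,1)$. For $t>0$ we have $u_t=u_{xx}/2$, $u_x(0,t)=0$ and $|u_x|\le1$. On $x\ge0$, the function $u$ is increasing in $x$, while $u_{xx}$, which is twice the $N(0,t)$ density, is decreasing. We claim that if $\xi$ is one of the steps, with variance $w$, then
\begin{equation}
\label{eq:onestep}
\E\,u((x+\xi)_+,t)\le u(x,t+w)\quad\text{for all } x,t\ge0.
\end{equation}

By continuity we may take $t>0$. Write $\xi=X_1$, where $X$ is a subordinator minus its mean. Its L\'evy measure $\nu$ lives on $(0,\infty)$ and has $\int z^2\,\nu(dz)=w$. Let $\bar X_s=x+X_s+\ell_s$ be the reflection of $x+X_s$ at zero. As $X$ has no negative jumps, $\ell$ is continuous, and it increases only when $\bar X_s=0$. Apply It\^o's formula to $u(\bar X_s,t+(1-s)w)$ for $0\le s\le1$. The $d\ell_s$ term vanishes because $u_x(0,\cdot)=0$. Suppressing the time argument, the drift at $\bar X_s=y\ge0$ is
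\[
\int\Big(u(y+z)-u(y)-zu_x(y)-\frac{z^2}2u_{xx}(y)\Big)\,\nu(dz),
\]
which is nonpositive because $u_{xx}$ is decreasing. The local martingale term is a martingale, since $|u_x|\le1$. Hence $\E u(\bar X_1,t)\le u(x,t+w)$. As $\bar X_1\ge(x+\xi)_+$, this proves \eqref{eq:onestep}.

Now use Lindley's recursion: set $M_{m+1}=0$ and $M_i=(\xi_i+M_{i+1})_+$, so that $M_1$ is the maximum in the lemma. Since $\xi_i$ is independent of $M_{i+1}$, applying \eqref{eq:onestep} $m$ times gives $\E M_1=\E u(M_1,0)\le u(0,v)=\sqrt{2v/\pi}$.

\subsection{Proof of Lemma \ref{lem:iid}}

Apply \eqref{eq:kac} to $W_k+\epsilon V_k$, and differentiate at $\epsilon=0$. This is justified by dominated convergence, as ties have probability zero. We get
\[
\E V_{\hk}=\sum_{d=1}^p\frac1d\,\E[V_d\,;\,W_d>0].
\]
Let $A=\sum_{i\le d}Y_i^2$. Stein's formula gives $\E[V_dF(A)]=2\E[AF'(A)]$ for bounded Lipschitz $F$. Letting $F$ approach the indicator of $(2d,\infty)$ gives $\E[V_d\,;\,W_d>0]=4d\,f_{d,d\mu^2}(2d)$.

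\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{The explicit bound.}
As $\E V_{k_0}=0$, we have $\E V_{\hk}=\E V_{\hk\vee k_0}+\E V_{\hk\wedge k_0}$. For the first term, use \eqref{eq:clipped} with $a=k_0$, $b=p$, $\rho=1$. Here $k_\rho\ge\hk$, so $W_{[\hk]}-W_{[k_\rho]}$ is zero if $k_\rho\le k_0$, and is otherwise at most $W_{\hk}-W_{k_\rho}\le4U$. Hence
\[
\E V_{\hk\vee k_0}\le2\,\E\max_{k\ge k_0}(L_k-L_{k_0})+2\le2\sqrt{2(R_{k_0}-k_0)/\pi}+2.
\]
For the second term, use $a=0$, $b=k_0$, $\rho=-1$. The symmetric argument and Lemma \ref{lem:max} give
\[
\E V_{\hk\wedge k_0}\le2\,\E\max_{k\le k_0}Q_k+2\le2\sqrt{4k_0/\pi}+2.
\]
Adding the two bounds and using Cauchy--Schwarz proves \eqref{eq:explicit}.

\paragraph{The lower bound.}
When $\mu_i=1$, the steps $Y_i^2-2$ have mean 0, variance 6 and all moments, and the cube of their characteristic function is integrable. So the Edgeworth expansion for densities applies \citep[Section XVI.2, Theorem 2]{Feller}. Its skewness term vanishes at the mean, which gives
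\[
f_{d,d}(2d)=(12\pi d)^{-1/2}+O(d^{-3/2}).
\]
Summing this in Lemma \ref{lem:iid} proves \eqref{eq:main_lower}. If the smallest model is empty and $n=p$, then $R=p$. Taking $p=\lfloor r\rfloor$ gives the lower bound on the supremum.

\medskip
It remains to prove \eqref{eq:main}, which we do in four steps.

\paragraph{Step 1: an exit time estimate.}
The variable $(\mu+Z_1)^2$ is infinitely divisible, with L\'evy density $(1/(2z)+\mu^2/4)e^{-z/2}$ on $z>0$ and variance $2+4\mu^2$. Call $X$ a {\it chi-squared process} if $X_0=0$, its increments are independent, and time splits into finitely many intervals, on each of which $X$ evolves as a mean zero, pure jump L\'evy process with L\'evy density
\[
\nu_\mu(z)=\frac{1}{2+4\mu^2}\Big(\frac1{2z}+\frac{\mu^2}4\Big)e^{-z/2},\quad z>0.
\]
The value of $\mu$ may depend on the interval. The cumulant generating function per unit time is
\begin{equation}
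\label{eq:cgf}
\frac{1}{2+4\mu^2}\Big(-\frac12\log(1-2\alpha)-\alpha+\frac{2\mu^2\alpha^2}{1-2\alpha}\Big).
\end{equation}
For $|\alpha|<1/2$, this lies between $\alpha^2/(2+4|\alpha|)$ and $\alpha^2/(2-4|\alpha|)$. Also $\Var(X_t)=t$, and the cumulants of $X_t$ of order at most 6 are at most $Ct$. By Doob's inequality,
\begin{equation}
\label{eq:moments}
\E\sup_{s\le t}|X_s|^q\le Ct^{q/2}\quad\text{for } t\ge1,\ 1\le q\le6.
\end{equation}

Suppose that $X$ or $-X$ is a chi-squared process. Let $T\ge1$ and $G=-\inf_{t\le T}X_t$. We claim that for $y\ge0$ and $t\le T$,
\begin{equation}
\label{eq:smallball}
\P(G\le y)\le\frac{C(y+1)}{\sqrt T},\qquad \E[X_t^2\,;\,G\le y]\le C(y+1)\sqrt T.
\end{equation}
Let $\tau=T\wedge\inf\{s:X_s<-y\}$. On $\{G\le y\}$ we have $\tau=T$. So the left-hand sides in \eqref{eq:smallball} are at most $\E\tau/T$ and $\E X_{t\wedge\tau}^2\le\E\tau$, respectively, and it suffices to bound $\E\tau$.

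Let $\omega=(-y-X_\tau)_+$ be the overshoot, which is zero if the jumps of $X$ are positive. Since $e^{z/2}\nu_\mu(z)$ is decreasing, $\int_{x+z}^\infty\nu_\mu\le e^{-z/2}\int_x^\infty\nu_\mu$ for all $x,z>0$. If the jumps are negative, the compensation formula for the jump that crosses $-y$ therefore gives $\P(\omega>z)\le e^{-z/2}$. Take $\alpha=1/(4\sqrt T)$. In either case, $\E e^{\alpha\omega}\le1/(1-2\alpha)\le1+4\alpha$. By \eqref{eq:cgf}, $\psi_s=\log\E e^{-\alpha X_s}\ge\alpha^2s/3$. Optional stopping now gives
\[
1=\E e^{-\alpha X_\tau-\psi_\tau}\le e^{\alpha y}\,\E\big[e^{\alpha\omega}(1-\alpha^2\tau/6)\big]\le e^{\alpha y}\big(1+4\alpha-\alpha^2\,\E\tau/6\big),
\]
where we used $e^{-z}\le1-z/2$ on $[0,1]$. As $e^{-\alpha y}\ge1-\alpha y$, we get $\E\tau\le24(y+4)\sqrt T$. This proves \eqref{eq:smallball}.

\paragraph{Step 2: an embedding.}
Let $N_k=Q_k+2L_k=\sum_{i\le k}(Y_i^2-\E Y_i^2)$, $r_k=R_k-R_{k_0}$, and $\tk=k_{1/3}$. By \eqref{eq:identity},
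\begin{equation}
\label{eq:twothirds}
\edf(\htheta_{\hs})\le\tfrac23\,\E N_{\tk}+\tfrac23.
\end{equation}
Since $W_k=N_k-R_k+R_0$ and $W_{\tk}\ge W_{k_0}-4U/3$, we have
\begin{equation}
\label{eq:basic}
0\le r_{\tk}\le N_{\tk}-N_{k_0}+4U/3.
\end{equation}
Define the times $t_k=6k-4r_k$, and let $T=6R_{k_0}+1$. Then $t_k-t_{k-1}=2+4\mu_k^2=\Var(Y_k^2)$. As $0\le k\le R_k$,
\begin{equation}
\label{eq:window}
-4r_k\le t_k\le T+2r_k.
\end{equation}
In particular $t_{k_0}\in[0,T]$. We can realize the variables $Y_i^2$, and with them $\tk$, so that $N_k=B_{t_k}-B_{t_0}$, where $(B_t)_{t\in\R}$ is a two-sided chi-squared process independent of $U$, with $B_0=0$. For this, use $\nu_{\mu_k}$ on $[t_{k-1},t_k]$, and $\nu_0$ outside $[t_0,t_p]$.

Write $\tilde t=t_{\tk}$ and $M=\sup_{0\le t\le T}B_t$. Lemma \ref{lem:max}, applied on finer and finer grids, gives $\E M\le\sqrt{2T/\pi}$. Therefore
\begin{equation}
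\label{eq:split}
\E N_{\tk}=\E B_{\tilde t}\le\sqrt{2T/\pi}+\E[(B_{\tilde t}-M)_+\,;\,\tilde t>T]+\E[(B_{\tilde t}-M)_+\,;\,\tilde t<0].
\end{equation}

\paragraph{Step 3: the two boundary terms.}
We treat the last two terms in \eqref{eq:split} together. For the side $\tilde t>T$, define (taking the right-continuous version of $X$)
\[
X_t=B_T-B_{T-t},\qquad\Delta=X_{T-t_{k_0}},\qquad\beta(x)=\sup_{0\le u\le4x}(B_{T+u}-B_T).
\]
For the side $\tilde t<0$, define
\[
X_t=-B_t,\qquad\Delta=X_{t_{k_0}},\qquad\beta(x)=\sup_{0\le u\le4x}B_{-u}.
\]
In both cases $(X_t)_{0\le t\le T}$, $\beta(\cdot)$ and $U$ are independent, and \eqref{eq:smallball} applies to $X$. The variable $G=-\inf_{t\le T}X_t$ equals $M-B_T$ in the first case and $M$ in the second. If $\tilde t$ is on the given side and $r_{\tk}\le x$, then \eqref{eq:basic} and \eqref{eq:window} give
\[
B_{\tilde t}-M\le\beta(x)-G,\qquad r_{\tk}\le\Delta+\beta(x)+4U/3.
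\]

Let $x_j=2^j\sqrt T$ and $\beta_j=\beta(x_j)$, and consider the least $j\ge0$ with $r_{\tk}\le x_j$. If $j\ge1$, then $r_{\tk}>x_j/2$, so one of $\Delta$, $\beta_j$ and $4U/3$ exceeds $x_j/6$. Thus, on the given side,
\[
(B_{\tilde t}-M)_+\le\beta_01\{G\le\beta_0\}+C\sum_{j\ge1}\beta_j1\{G\le\beta_j\}\Big(\frac{\Delta^2+U^2}{x_j^2}+\frac{\beta_j^4}{x_j^4}\Big).
\]
In each term, condition on $\beta_j$, apply \eqref{eq:smallball}, and then apply \eqref{eq:moments}. The first term has mean at most $C\,\E[\beta_0(\beta_0+1)]/\sqrt T\le C$. The $j$th term of the sum has mean at most
\[
\frac{C}{\sqrt T}\,\E\Big[\beta_j(\beta_j+1)\Big(\frac{T}{x_j^2}+\frac{\beta_j^4}{x_j^4}\Big)\Big]\le\frac{C\sqrt T}{x_j}=C2^{-j}.
\]
So both boundary terms are at most $C$.

\paragraph{Step 4: conclusion.}
By \eqref{eq:twothirds} and \eqref{eq:split},
\[
\edf(\htheta_{\hs})\le\frac23\sqrt{\frac{2(6R_{k_0}+1)}{\pi}}+C\le\frac4{\sqrt{3\pi}}\sqrt{R_{k_0}}+C.
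\]
Since $R_{k_0}\le\min\{R,p\}$, this proves \eqref{eq:main}.

\subsection{Proof of Theorem \ref{thm:null}}

Here $W_k$ has i.i.d.\ steps distributed as $\chi_1^2-2$, and $V_k=W_k+k$. Extend the walk to all $k\in\mathbb N=\{0,1,\ldots\}$. For any $K\subseteq\mathbb N$ containing 0, let $\hk_K$ maximize $W_k$ over $K$, and put $e(K)=\E V_{\hk_K}$. We have
\[
0\le V_{\hk_K}\le\sup_kW_k+\max\{k:W_k\ge0\},
\]
and the right-hand side is integrable because $\E e^{W_k/4}=(2/e)^{k/2}$. By dominated convergence and Lemma \ref{lem:iid}, $e(\{0,\ldots,p\})\to e(\mathbb N)=\kappa$. Likewise $e(K\cup\{m,m+1,\ldots\})\to e(K)$ as $m\to\infty$. So it suffices to prove that
\begin{equation}
\label{eq:fill}
e(K\cup\{j\})\ge e(K)\quad\text{whenever $j$ is the largest integer missing from $K$.}
\end{equation}

\paragraph{The effect of adding $j$.}
Let $j-d$ be the largest element of $K$ below $j$. Define
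\[
A=W_j-\max_{k\in K,\,k<j}W_k,\qquad B=W_j-\max_{k>j}W_k,
\]
and let the second maximum be attained at $j+J$. Then $A$ is independent of $(B,J)$. Adding $j$ changes the maximizer exactly when $A,B>0$, and it then changes $V$ by $\min\{A,B\}+j-\hk_K$. Here $j-\hk_K\ge d$ if $A<B$, and $j-\hk_K=-J$ if $B<A$. Hence
\[
e(K\cup\{j\})-e(K)\ge\E\min\{A,B\}_++d\,\P(0<A<B)-\E[J\,;\,0<B<A].
\]

For $w\ge2d$ we have $-(\log f_d)'(w)=1/2-(d-2)/(2w)\ge1/(2d)$, and so $f_d(w)\ge\P(\chi_d^2>w)/(2d)$. Now $A$ is $\chi_d^2-2d$ minus an independent nonnegative variable, so its density at $x>0$ is at least $\P(A>x)/(2d)$. Integrating against $\P(B>x)$ gives $d\,\P(0<A<B)\ge\frac12\E\min\{A,B\}_+$. Conditioning on $A$, we see that \eqref{eq:fill} will follow from
\begin{equation}
\label{eq:JB}
\E[J\,;\,0<B<x]\le\tfrac32\,\E\min\{B_+,x\}\quad\text{for all } x>0.
\end{equation}

\paragraph{Ladder variables.}
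Let $\tau=\min\{k\ge1:W_k<0\}$ and $H=-W_\tau\in(0,2]$. On the event $\{J=k,\,B>0\}$, reverse the order of the $k$ steps after time $j$. This shows that for $x>0$,
\[
\P(J=k,\,B\in dx)=\P(\tau=k,\,H\in dx)\;\P(W_i<0\text{ for all } i\ge1).
\]
So \eqref{eq:JB} is equivalent to $\E[\tau\,;\,H<x]\le\frac32\E\min\{H,x\}$. Wald's identity gives $\E H=\E\tau$, and as $H\le2$,
\[
\tfrac32\,\E\min\{H,x\}\ge\tfrac34\min\{x,2\}\,\E\tau.
\]
This settles the case $x\ge4/3$. As $\E\tau\ge1$, it remains to show that $\E[\tau\,;\,H<x]\le3x/4$ for $x<4/3$.

If $k$ numbers have a negative sum, then at most one of their cyclic shifts has all of its proper partial sums positive: two such shifts would cut the cycle into two arcs with positive sums. Therefore $k\,\P(\tau=k,\,H<x)\le\P(-x<W_k<0)$. Since $f_k(2k-y)\le e^{y/2}f_k(2k)$ for $k\ge2$, we obtain
\begin{equation}
\label{eq:cyc}
\E[\tau\,;\,H<x]\le\int_0^x\Big(f_1(2-y)+e^{y/2}\sum_{k\ge2}f_k(2k)\Big)\,dy.
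\end{equation}
The first ten terms of the last series in \eqref{eq:kappa} sum to less than 1.45. By Stirling's bound, its $d$th term is at most $(2/e)^{d/2}/\sqrt{\pi d}$, so the other terms sum to less than 0.23. Thus $\kappa<1.7$, and since $f_1(2)>0.1$, we have $\sum_{k\ge2}f_k(2k)<0.33$. At $x=4/3$, the integral in \eqref{eq:cyc} is therefore at most
\[
\P(2/3<\chi_1^2<2)+0.66\,(e^{2/3}-1)<0.26+0.63<1.
\]
The integrand is increasing in $y$, so the integral is at most $3x/4$ for all $x\le4/3$, as required.

\subsection{Proof of Theorem \ref{thm:general}}

We use that $g(u)/u^2=\int_0^1t/(1+ut)\,dt$ is decreasing, and lies between $1/(2+2u)$ and $1/2$.

\paragraph{Upper bound.}
Let $p_s=\tr(P_s)$, and define
\[
Q_s=\|P_sZ\|_2^2-p_s,\qquad L_s=-Z^T(I-P_s)\theta_0,\qquad R_s=p_s+\|(I-P_s)\theta_0\|_2^2.
\]
For each $s$, the variables $Q_s$ and $L_s$ are independent. Direct expansion gives $\hErr_s(Y)=\|Z\|_2^2+R_s-Q_s-2L_s$. Comparing $\hs$ with $s_0$, and using \eqref{eq:edf},
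\begin{equation}
\label{eq:two}
\E(R_{\hs}-Q_{\hs}-2L_{\hs})\le R,\qquad x:=\edf(\htheta_{\hs})=\E(Q_{\hs}+L_{\hs}).
\end{equation}
We may assume $x>0$. Set
\[
u=\frac{x}{R+x},\qquad w=\log(1+u),\qquad\alpha=\frac{u}{2(1+u)},\qquad\gamma=\frac w2-\alpha.
\]
Then $\E e^{\alpha Q_s}=e^{\gamma p_s}$. Also, as $0<w\le\log2$,
\[
\gamma=\frac{w-1+e^{-w}}2\ge\frac{w^2}8=\frac{(\alpha+\gamma)^2}2.
\]
It follows that $\E e^{\xi_s}\le1$ for each $s$, where
\[
\xi_s=\alpha Q_s+(\alpha+\gamma)L_s-\gamma R_s=(\alpha-\gamma)(Q_s+L_s)-\gamma(R_s-Q_s-2L_s).
\]
By Jensen's inequality, $\E\xi_{\hs}\le\log\sum_s\E e^{\xi_s}\le\log m$. With \eqref{eq:two}, this gives $(\alpha-\gamma)x-\gamma R\le\log m$. The left-hand side equals $(R+x)(\alpha u-\gamma)=\Phi_R(x)/2$, so $x\le\Psi(R,m)$.

For the second inequality in \eqref{eq:general}, write $\Psi=\Psi(R,m)$, put $u=\Psi/(R+\Psi)\in(0,1]$, and divide by $R+\Psi$. The claim becomes
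\[
u\le\sqrt{2(1-u)g(u)}+g(u)/g(1).
\]
This holds because $2g(u)\ge u^2(1-u)$ and $g(u)\ge g(1)u^2$.

\paragraph{Lower bound.}
Fix $\epsilon\in(0,1)$. Put $R=r_m$, $x=(1-\epsilon)\Psi(R,m)$, and $d=R+\lceil(1-\epsilon/2)x\rceil$. Take $\theta_0=0$, orthonormal predictors, and $m$ disjoint subsets, one of size $R$ (the oracle $s_0$) and the others of size $d$.

Since $g(u)\le u^2/2$, we have $\Psi^2\ge4(R+\Psi)\log m$. Hence $x\to\infty$ and $x^2/d\to\infty$. For large $m$ we have $(1-\epsilon/2)(R+x)\le d\le R+x$. The monotonicity of $g(u)/u^2$ and of $\Phi_R(x)/x$ then gives
\[
\frac d2\,g\Big(\frac xd\Big)\le\frac{R+x}{2d}\,\Phi_R(x)\le\frac{1-\epsilon}{1-\epsilon/2}\log m.
\]
By Stirling's formula, $f_d(d+y)\ge C^{-1}d^{-1/2}\exp(-\frac d2g(y/d))$ for $0\le y\le3d$. Integrating over $x\le y\le x+\sqrt d$,
\[
\P(\chi_d^2-d\ge x)\ge C^{-1}\exp\Big(-(1+\sqrt d/x)^2\,\frac d2\,g\Big(\frac xd\Big)\Big),
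\]
and so $m\,\P(\chi^2_d-d\ge x)\to\infty$. The $Q_s$ are independent, and $\Var(Q_{s_0})=2R=o(x^2)$. So with probability tending to one, $\max_{s\ne s_0}Q_s\ge x$ and $Q_{s_0}<\epsilon x/2-1$.

Now $\hs$ maximizes $Q_s-p_s$. On the event above, $\hs\ne s_0$ and $Q_{\hs}-Q_{s_0}\ge(1-\epsilon/2)x$. In all cases, $Q_{\hs}-Q_{s_0}\ge p_{\hs}-R\ge0$. Thus
\[
\edf(\htheta_{\hs})=\E(Q_{\hs}-Q_{s_0})\ge(1-o(1))(1-\epsilon)^2\,\Psi(R,m).
\]
Letting $\epsilon\to0$ slowly enough with $m$ completes the proof.

\subsection{Proof of Theorem \ref{thm:ordered}}

\paragraph{Suprema over ordered sets.}
Let $\mathcal C\subseteq[0,1]^n$ be compact and totally ordered coordinatewise. Let $c^-$ and $c^+$ be its least and greatest elements, and $\delta=c^+-c^-$. Let $\xi_1,\ldots,\xi_n$ be independent, centered, noncentral $\chi^2_1$ variables, and put $v=\sum_i\delta_i^2\Var(\xi_i)$. We claim that for $q\ge2$,
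\begin{equation}
\label{eq:chain}
\E\sup_{c\in\mathcal C}c^T\xi\le\sqrt{2v/\pi},\qquad
\Big\|\sup_{c,c'\in\mathcal C}(c-c')^T\xi\Big\|_{L^q}\le C(\sqrt{qv}+q).
\end{equation}
By monotone convergence, we may assume that $\mathcal C$ is finite. Write
\[
(c-c^-)^T\xi=\int_0^1\sum_{i\in A_c(u)}\delta_i\xi_i\,du,\quad\text{where } A_c(u)=\{i:c_i-c_i^->u\delta_i\}.
\]
For fixed $u$, the sets $A_c(u)$, $c\in\mathcal C$, are nested. So the integrands are partial sums of the variables $\delta_i\xi_i$, in an order that depends only on $u$. Lemma \ref{lem:max} gives the first bound in \eqref{eq:chain}. The inequalities of Minkowski and Doob bound the norm in \eqref{eq:chain} by $4\|\delta^T\xi\|_{L^q}$. By \eqref{eq:cgf}, $\log\E e^{\alpha\delta^T\xi}\le v\alpha^2/(2-4|\alpha|)$ for $|\alpha|<1/2$, and Bernstein's inequality gives the second bound.

\paragraph{Upper bound.}
Work in a common eigenbasis, in which $Y_i=\mu_i+Z_i$ and $H_s$ has diagonal entries $h_{s,i}=1-a_{s,i}$. Define
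\[
V_s=\sum_ih_{s,i}(Y_iZ_i-1),\qquad N_s=\sum_i(1-a_{s,i}^2)(Y_i^2-\E Y_i^2),\qquad r_s=\sum_i(a_{s,i}^2\mu_i^2+h_{s,i}^2)-R.
\]
Then $\edf(\htheta_{\hs})=\E(V_{\hs}-V_{s_0})$, and comparing SURE at $\hs$ and $s_0$ gives $r_{\hs}\le N_{\hs}-N_{s_0}$. The variable $Y_iZ_i-1$ is $(Z_i+\mu_i/2)^2$ minus its mean, and has variance $\mu_i^2+2$. So \eqref{eq:chain} applies to both $V_s$ and $N_s$, on each set $I_x=\{s:r_s\le x\}$.

Let $h^-=1-a^-$ and $h^+=1-a^+$ be the least and greatest smoothers in $I_x$. For $V_s$, the variance in \eqref{eq:chain} is
\[
\sum_i(h_i^+-h_i^-)^2(\mu_i^2+2)\le\sum_i(a_i^-)^2\mu_i^2+2\sum_i(h_i^+)^2\le3(R+x).
\]
For $N_s$ it is at most $48(R+x)$, because $(a_i^-)^2-(a_i^+)^2\le2(h_i^+-h_i^-)$ and $\Var(Y_i^2)\le4(\mu_i^2+2)$.

Put $\bar R=R+2$, $q=4+\log\bar R\le3\bar R$, and $x_j=2^jA\sqrt{q\bar R}$, where $A$ is a large universal constant. For $j\ge1$, let $E_j=\{x_j/2<r_{\hs}\le x_j\}$. On $E_j$ we have $\sup_{s\in I_{x_j}}(N_s-N_{s_0})>x_j/2$. By Markov's inequality and \eqref{eq:chain}, if $A$ is large enough,
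\[
\P(E_j)\le\bigg(\frac{C\sqrt{q(\bar R+x_j)}}{x_j}\bigg)^q\le(e^{-1}2^{-j/2})^q\le\frac{4^{-j}}{\bar R}.
\]
By Cauchy--Schwarz and \eqref{eq:chain}, $\E[V_{\hs}-V_{s_0}\,;\,E_j]\le C\sqrt{\bar R+x_j}\;2^{-j}\bar R^{-1/2}\le C2^{-j/2}$. Hence
\[
\edf(\htheta_{\hs})\le\E\sup_{s\in I_{x_0}}(V_s-V_{s_0})+C\le\sqrt{6(\bar R+x_0)/\pi}+C\le\sqrt{6R/\pi}+C\sqrt q,
\]
which is \eqref{eq:ordered}.

\paragraph{Sharpness.}
Take $m$ blocks of coordinates. Each block has one coordinate with mean $\mu=\sqrt{4m+3}$, and $m$ coordinates with mean zero. For $k=0,\ldots,m$, let $H_k$ be the identity on the first $k$ blocks. On each later block, let it multiply the first coordinate by $1/2$ and the others by 0. Every block contributes $m+1$ to the risk in either state, so $R=m(m+1)$.

The walk $T_k=\hErr_0(Y)-\hErr_k(Y)$ has i.i.d.\ steps distributed as
\[
\frac\mu2Z_0+\frac14(Z_0^2-1)+\sum_{i=1}^m(Z_i^2-1),
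\]
where $Z_0,\ldots,Z_m$ is the noise in one block. Their variance is $3m+7/8$. The steps of $V_k$ are the same, except that $1/4$ is replaced by $1/2$. By Doob's inequality, $\edf(\htheta_{\hs})=\E\max_kT_k+O(\sqrt m)$. By the central limit theorem, $\E(T_d)_+=(1+o(1))\sqrt{3md/(2\pi)}$ as $m\to\infty$, uniformly in $d\ge1$. Then \eqref{eq:kac} gives $\E\max_kT_k=(1+o(1))\,m\sqrt{6/\pi}$, as claimed.

\paragraph{Ridge regression.}
Let $n=p$, $X=\mathrm{diag}(e^{-1/2},\ldots,e^{-p/2})$, and $\theta_0=(1,\ldots,1)$, so that $h_{s,i}=1/(1+se^i)$. Let $k(s)=|\{i:se^i\le1\}|$, which takes every value in $\{0,\ldots,p\}$. Then
\[
\sum_i|h_{s,i}-1\{i\le k(s)\}|\le4\quad\text{for all } s.
\]
Hence $R=p+O(1)$. Also, SURE and $Z^TH_sY-\tr(H_s)$ differ by at most $C\eta$ from their values for the projection onto the first $k(s)$ coordinates, where $\eta=1+\max_iZ_i^2$ has mean $O(\log p)$.

In the notation of Section \ref{sec:identity}, it follows that $W_{k(\hs)}\ge\max_kW_k-C\eta$, and $\edf(\htheta_{\hs})=\E V_{k(\hs)}+O(\log p)$. For any $\epsilon>0$,
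\[
\epsilon V_{k(\hs)}\ge\max_kW_k-\max_k(W_k-\epsilon V_k)-C\eta.
\]
The walks $W$ and $W-\epsilon V$ have i.i.d.\ centered steps, with variances $6$ and $6-8\epsilon+3\epsilon^2$. By \eqref{eq:kac} and the central limit theorem,
\[
\liminf_{p\to\infty}\frac{\edf(\htheta_{\hs})}{\sqrt p}\ge\sqrt{\frac2\pi}\;\frac{\sqrt6-\sqrt{6-8\epsilon+3\epsilon^2}}{\epsilon}.
\]
The right-hand side tends to $4/\sqrt{3\pi}$ as $\epsilon\to0$.

\subsection{Proof of Theorem \ref{thm:sign}}

For a commuting family, in a common eigenbasis,
\[
\hErr_s(y)=\sum_i\big((1-h_{s,i})^2y_i^2+2h_{s,i}\big),\qquad\edf(\htheta_{\hs})=\sum_i\E[h_{\hs,i}(Y_iZ_i-1)].
\]
Let $y$ and $y'$ differ only in coordinate $i$, with $|y_i|<|y_i'|$, and let $s$ and $s'$ be the corresponding minimizers. Adding the two optimality inequalities gives
\[
\big((1-h_{s,i})^2-(1-h_{s',i})^2\big)(y_i'^2-y_i^2)\ge0,
\]
so $h_{s',i}\ge h_{s,i}$. Thus, with the other coordinates fixed, each set $\{y_i:h_{\hs(y),i}>u\}$ agrees up to a null set with $\{|y_i|>b\}$, for some $b\in[0,\infty]$. Let $\phi$ be the standard normal density. Since $(y(y-\mu)-1)\phi(y-\mu)$ is the derivative of $-y\phi(y-\mu)$, for finite $b$ we have
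\[
\E[Y_iZ_i-1\,;\,|Y_i|>b]=b\,\phi(b-\mu_i)+b\,\phi(b+\mu_i)\ge0.
\]
Integrating over $u\in(0,1)$ and over the other coordinates proves nonnegativity.

For the example, let $v=(3,1)^T$, $D=H_2-H_1=\mathrm{diag}(0.04,0.16)$, and
\[
A=(I-H_1)^2-(I-H_2)^2=10^{-4}\begin{pmatrix}216&-500\\-500&1056\end{pmatrix}.
\]
Then $Av=0.0148\,(1,-3)^T$ and $v^TAv=0$. So SURE selects $H_2$ when $Y^TAY=2tZ^TAv+Z^TAZ$ exceeds $2\,\tr(D)$. As $t\to\infty$, the indicator of this event converges almost surely to $1\{Z_1>3Z_2\}$. By \eqref{eq:edf}, $\edf(\htheta_{\hs})=\E[Z^TDY-\tr(D)\,;\,\hs=2]$, and dominated convergence gives
\[
\frac{\edf(\htheta_{\hs})}{t}\to\E[0.12Z_1+0.16Z_2\,;\,Z_1>3Z_2]=\frac{0.12-0.48}{\sqrt{10}\sqrt{2\pi}}=-\frac{0.36}{\sqrt{20\pi}}.
\]

\begin{thebibliography}{99}

\bibitem[Bellec and Yang(2019)]{BY}
P.~C. Bellec and D.~Yang. The cost-free nature of optimally tuning Tikhonov regularizers and other ordered smoothers. arXiv:1905.12517, 2019.

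\bibitem[Cauchois et~al.(2021)]{CAD}
M.~Cauchois, A.~Ali, and J.~Duchi. A comment and erratum on ``Excess optimism: How biased is the apparent error of an estimator tuned by SURE?''. arXiv:2112.14353, 2021.

\bibitem[Chernousova et~al.(2012)]{CGK}
E.~Chernousova, Yu.~Golubev, and E.~Krymova. Ordered smoothers with exponential weighting. arXiv:1211.4207, 2012.

\bibitem[Feller(1971)]{Feller}
W.~Feller. {\it An Introduction to Probability Theory and Its Applications}, volume II. Wiley, second edition, 1971.

\bibitem[Kac(1954)]{Kac}
M.~Kac. Toeplitz matrices, translation kernels and a related problem in probability theory. {\it Duke Mathematical Journal}, 21:501--509, 1954.

\bibitem[Kneip(1994)]{Kneip}
A.~Kneip. Ordered linear smoothers. {\it Annals of Statistics}, 22(2):835--866, 1994.

\bibitem[Mallows(1973)]{Mallows}
C.~L. Mallows. Some comments on $C_p$. {\it Technometrics}, 15(4):661--675, 1973.

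\bibitem[Mikkelsen and Hansen(2018)]{MH}
F.~R. Mikkelsen and N.~R. Hansen. Degrees of freedom for piecewise Lipschitz estimators. {\it Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 54(2):819--841, 2018.

\bibitem[Shibata(1976)]{Shibata}
R.~Shibata. Selection of the order of an autoregressive model by Akaike's information criterion. {\it Biometrika}, 63(1):117--126, 1976.

\bibitem[Spitzer(1956)]{Spitzer}
F.~Spitzer. A combinatorial lemma and its application to probability theory. {\it Transactions of the American Mathematical Society}, 82:323--339, 1956.

\bibitem[Stein(1981)]{Stein}
C.~Stein. Estimation of the mean of a multivariate normal distribution. {\it Annals of Statistics}, 9(6):1135--1151, 1981.

\bibitem[Tibshirani and Rosset(2019)]{TR}
R.~J. Tibshirani and S.~Rosset. Excess optimism: How biased is the apparent error of an estimator tuned by SURE? {\it Journal of the American Statistical Association}, 114(526):697--712, 2019. Numbered results refer to the preprint arXiv:1612.09415.

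\bibitem[Woodroofe(1982)]{Woodroofe}
M.~Woodroofe. On model selection and the arc sine laws. {\it Annals of Statistics}, 10(4):1182--1194, 1982.

\end{thebibliography}

\end{document}
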